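\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\MM}[1]{\mathcal{Q}_{#1}}
\newcommand{\MMD}[1]{\mathcal{Q}^D_{#1}}
\newcommand{\MML}[1]{\mathcal{Q}^L_{#1}}
\newcommand{\FF}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
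\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\codim}{codim}

\title[Laumon's resolution is small]{Laumon's resolution is small:\\ a proof by counting endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Maps of degree $\alpha$ from the projective line to the variety of complete flags
form a space $\MM\alpha$ with two compactifications of a sheaf-theoretic nature.
Laumon's space of {\em quasiflags} $\MML\alpha$ is smooth \cite{Laumon}, while
Drinfeld's space of {\em quasimaps} $\MMD\alpha$ is singular in general. Taking
determinants gives a map $\pi:\MML\alpha\to\MMD\alpha$. Kuznetsov \cite{Kuznetsov}
proved Drinfeld's conjecture that $\pi$ is a small resolution. His proof splits
a fiber into local factors and stratifies each factor by a triangular array of
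lengths. Two inductions show that the strata are iterated affine fibrations, and
their dimensions are then expressed through Kostant partitions. The same method
was applied to parabolic sheaves on surfaces in \cite{FK2}. For arbitrary groups
the intersection cohomology of Drinfeld's spaces was computed, without a
resolution, in \cite{BFGM}.

In this note all of these steps are replaced by one dimension count. A quasiflag
$E_\bullet$ lying in a given flag of subbundles $\EE_\bullet$ is determined by
three things: the chain of vector spaces $M=H^0(\EE_\bullet/E_\bullet)$, the
endomorphism of $M$ given by a coordinate on the curve, and a vector in $M$.
Chains have no moduli, and the parameters of the endomorphism are cancelled by
the automorphisms of $M$. So only $\dim M$ parameters remain. On a fiber of $\pi$
the endomorphism can be taken to be non-invertible, which removes one more
parameter. Smallness is the sum of these two inequalities.

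The ingredients have the following sources. The normalization and the defect
are used as in \cite{Kuznetsov}. The quotient $\EE_\bullet/E_\bullet$ is treated
as a quiver representation in torsion sheaves by Finkelberg and Kuznetsov
\cite{FK1}. Our linear algebra data are those of the handsaw quiver of
Finkelberg--Rybnikov \cite{FR} and Nakajima \cite{Nakajima}, with the arrows into
the framing set to zero; this kind of description goes back to Str\o mme
\cite{Stromme}. Cancelling endomorphisms against automorphisms is a standard way
to count parameters of quiver representations (see e.g.\ \cite{CB}). What is
new, as far as we know, is the use of this count to prove smallness. Apart from
textbook facts, the proof relies only on Laumon's theorem on the smoothness and
dimension of $\MML\alpha$, which is also the starting point of \cite{Kuznetsov}.

\section{Two compactifications of the space of maps}

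\subsection{Notations}

We work over $\CC$ and give all spaces their reduced structure. Fix a curve
$C\cong\PP^1$ and a vector space $V$ of dimension $n$. Write $\FF$ for the variety
of complete flags in $V$, and put $\CV=V\otimes\OO_C$. The index $k$ runs from
$1$ to $n-1$. For $\alpha=(a_k)\in\NN^{n-1}$ put $|\alpha|=\sum a_k$.

A map $C\to\FF$ of degree $\alpha$ is the same as a flag of subbundles
$$
0=\EE_0\subset\EE_1\subset\dots\subset\EE_{n-1}\subset\CV,
\qquad \operatorname{rank}\EE_k=k,\quad\deg\EE_k=-a_k.
$$
The space of these maps is $\MM\alpha$.

We will use the theorem on the dimension of fibers in the following form.
Let $f:X\to Y$ be a morphism and $Z\subset f(X)$ a constructible subset. If all
fibers over $Z$ have dimension at least $d$ (resp.\ at most $d$), then
$\dim f^{-1}(Z)$ is at least (resp.\ at most) $\dim Z+d$.

\subsection{The space of quasimaps}

\begin{defn}[Drinfeld]
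A {\em quasimap} of degree $\alpha$ is a collection of invertible subsheaves
$\LL_k\subset\Lambda^k\CV$ with $\deg\LL_k=-a_k$, whose generic fibers are the
Pl\"ucker lines of a complete flag in $V\otimes\CC(C)$.
\end{defn}

Equivalently, the $\LL_k$ satisfy the Pl\"ucker relations. (The sheaves
$\LL_\lambda$ attached in \cite[1.2]{Kuznetsov} to all dominant weights are the
Cartan products of the $\LL_k$.) Quasimaps form a closed subvariety
$$
\MMD\alpha\subset\prod_k\PP\bigl(\Hom(\OO_C(-a_k),\Lambda^k\CV)\bigr).
$$
The open subset where all $\LL_k$ are subbundles is $\MM\alpha$.

\subsection{The space of quasiflags}

\begin{defn}[Laumon]
A {\em quasiflag} of degree $\alpha$ is a flag of subsheaves
$E_1\subset\dots\subset E_{n-1}\subset\CV$ with $\operatorname{rank}E_k=k$ and
$\deg E_k=-a_k$.
\end{defn}

Quasiflags form a closed subvariety $\MML\alpha$ of a product of Quot schemes.
Again $\MM\alpha$ is the open subset where all $E_k$ are subbundles.

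\begin{thm}[{\cite[Lemma 4.2.3]{Laumon}}]\label{laumon}
For every $\alpha\in\NN^{n-1}$ the variety $\MML\alpha$ is smooth and projective,
of pure dimension $2|\alpha|+\dim\FF$.
\end{thm}

\subsection{The map $\pi$}

The morphism $\pi:\MML\alpha\to\MMD\alpha$ is given by $\LL_k=\Lambda^kE_k$.

A quasimap or a quasiflag defines a flag at the generic point of $C$. This flag
extends uniquely to a flag of subbundles $\EE_\bullet$, called the
{\em normalization}. For a quasimap we have $\LL_k=(\Lambda^k\EE_k)(-D_k)$ with
effective divisors $D_k$. The collection $D=(D_k)$ is called the {\em defect}.
If $\gamma=(\deg D_k)$, then $\EE_\bullet\in\MM{\alpha-\gamma}$; in particular
$0\le\gamma\le\alpha$ componentwise.

\begin{lem}\label{basic}
Let $\vphi\in\MMD\alpha$ have normalization $\EE_\bullet$ and defect $D$.

{\rm a)} Every $E_\bullet\in\pi^{-1}(\vphi)$ has normalization $\EE_\bullet$, and
$\EE_k/E_k$ is a torsion sheaf with the same support as $D_k$.

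{\rm b)} The map $\pi$ is surjective, and it is an isomorphism over $\MM\alpha$.
\end{lem}

\begin{proof}
a) The generic flags of $E_\bullet$ and $\vphi$ coincide, and $D_k$ is the divisor
of zeros of the determinant of $E_k\to\EE_k$.

b) Let $E_k\subset\EE_k$ be the preimage of $(\EE_k/\EE_{k-1})(-D_k)$. Then
$E_{k-1}\subset\EE_{k-1}\subset E_k$ and $\Lambda^kE_k=\LL_k$, so
$\pi(E_\bullet)=\vphi$. By a), the preimage of $\MM\alpha$ consists of flags of
subbundles. On it $\pi$ is the identification of two descriptions of the same
space of maps.
\end{proof}

For $m>0$ let $\cY_m\subset\MMD\alpha$ be the closed set of points over which the
fiber of $\pi$ has dimension at least $m$.

\begin{mainthm}[Kuznetsov]
The morphism $\pi$ is a small resolution of singularities. That is, it is proper
and birational, its source is smooth, and $\codim\cY_m>2m$ for every $m>0$.
\end{mainthm}

\section{The dimension of the fibers}

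\subsection{Chains of vector spaces}

A {\em chain} of dimension $\gamma=(c_k)$ is a diagram of linear maps
$$
M_1\xrightarrow{\ u\ }M_2\xrightarrow{\ u\ }\cdots\xrightarrow{\ u\ }M_{n-1},
\qquad\dim M_k=c_k.
$$
We regard it as a graded space $M=\bigoplus M_k$ of dimension $|\gamma|$ with an
operator $u$ of degree $1$. Let $\End M$ be the vector space of operators of
degree $0$ commuting with $u$. The group $\Aut M$ of its invertible elements is
open and nonempty. Hence
\begin{equation}\label{endaut}
\dim\Aut M=\dim\End M,\qquad\dim(\End M\setminus\Aut M)<\dim\End M.
\end{equation}

The next fact is the easiest case of Gabriel's theorem \cite{Gabriel}.

\begin{lem}\label{finite}
Up to isomorphism there are finitely many chains of dimension $\gamma$.
\end{lem}

\begin{proof}
The operator $u$ is nilpotent. To get a Jordan basis one takes bases of
complements to $\Ker u^{i-1}+u(\Ker u^{i+1})$ in $\Ker u^i$, $i\ge1$, and applies
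powers of $u$. These subspaces are graded, so the basis can be chosen homogeneous.
In it the maps $M_k\to M_{k+1}$ have matrices with entries $0$ and $1$.
\end{proof}

\subsection{The quasiflags inside a fixed flag}

For $\EE_\bullet\in\MM\beta$, $\gamma\in\NN^{n-1}$ and $x\in C$ consider the closed
subsets
\begin{align*}
S(\EE_\bullet,\gamma)&=\{E_\bullet\in\MML{\beta+\gamma}\mid
E_k\subset\EE_k\text{ for all }k\},\\
S_x(\EE_\bullet,\gamma)&=\{E_\bullet\in S(\EE_\bullet,\gamma)\mid
(\EE_k/E_k)_x\ne0\text{ for some }k\}.
\end{align*}
For $E_\bullet\in S(\EE_\bullet,\gamma)$ the torsion sheaf $\EE_k/E_k$ has length $c_k$.

\begin{pro}\label{key}
We have $\dim S(\EE_\bullet,\gamma)\le|\gamma|$ and
$\dim S_x(\EE_\bullet,\gamma)\le|\gamma|-1$.
\end{pro}

\begin{proof}
Choose a point $\infty\ne x$ and a coordinate $z$ on $\AAA^1=C\setminus\{\infty\}$
vanishing at $x$. Let $S^\circ\subset S(\EE_\bullet,\gamma)$ be the open subset where
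no $\EE_k/E_k$ has $\infty$ in its support. As $\infty$ varies these subsets cover
$S(\EE_\bullet,\gamma)$, so it suffices to prove the bounds inside $S^\circ$.
The line bundles $\EE_k/\EE_{k-1}$ are trivial on $\AAA^1$. Lifting their generators,
we get sections $e_1,\dots,e_{n-1}$ with
$$
H^0(\AAA^1,\EE_k)=\CC[z]e_1\oplus\dots\oplus\CC[z]e_k.
$$

Let $M$ be a chain of dimension $\gamma$. A pair $(A,v)\in\End M\times M$, where
$v=(v_k)$, defines linear maps
$$
\eps_k:H^0(\AAA^1,\EE_k)\to M_k,\qquad z^ie_j\mapsto A^iu^{k-j}v_j\quad(j\le k).
$$
They are $\CC[z]$-linear if $z$ acts on $M$ by $A$. Since $A$ commutes with $u$,
the map $\eps_{k+1}$ restricts to $u\eps_k$, and so $\Ker\eps_k\subset\Ker\eps_{k+1}$.
Let $U_M\subset\End M\times M$ be the open subset where all $\eps_k$ are surjective.
Over $U_M$ the maps $\eps_k$ give a flat family of quotients of $\EE_k$ of length
$c_k$, supported in $\AAA^1$. Their kernels define a morphism
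$$
\rho_M:U_M\to S^\circ.
$$
Let $U'_M\subset U_M$ be the closed subset where $A$ is not invertible.

Every $E_\bullet\in S^\circ$ arises in this way. Indeed, take $M_k=H^0(\EE_k/E_k)$
with the natural maps $u$, let $A$ be the multiplication by $z$, and let $v_k$ be the
class of $e_k$. Then $\eps_k$ is the quotient map. If moreover
$E_\bullet\in S_x(\EE_\bullet,\gamma)$, then $A$ has the eigenvalue $z(x)=0$.
By Lemma \ref{finite}, therefore, $S^\circ$ is covered by finitely many sets
$\rho_M(U_M)$, and $S^\circ\cap S_x(\EE_\bullet,\gamma)$ by finitely many sets
$\rho_M(U'_M)$.

The group $\Aut M$ acts on $U_M$ and on $U'_M$ by $g(A,v)=(gAg^{-1},gv)$. This replaces
$\eps_k$ by $g\eps_k$. Hence the action preserves $\rho_M$, and it is free because the
$\eps_k$ are surjective. So all nonempty fibers of $\rho_M$, and of its restriction to
$U'_M$, have dimension at least $\dim\Aut M$. Now \eqref{endaut} gives
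\begin{align*}
\dim\rho_M(U_M)&\le\dim\End M+\dim M-\dim\Aut M=|\gamma|,\\
\dim\rho_M(U'_M)&\le(\dim\End M-1)+\dim M-\dim\Aut M=|\gamma|-1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Main Theorem]
Put $N=2|\alpha|+\dim\FF$. For $0\le\gamma\le\alpha$ let $\fL^\gamma\subset\MML\alpha$
and $\fD^\gamma\subset\MMD\alpha$ consist of the points whose normalization has degree
$\alpha-\gamma$. By Lemma \ref{basic}, $\fL^\gamma=\pi^{-1}(\fD^\gamma)$ and
$\fD^\gamma=\pi(\fL^\gamma)$. The set $\fL^\gamma$ is the projection of the closed subset
$$
\{(\EE_\bullet,E_\bullet)\mid E_k\subset\EE_k\text{ for all }k\}
\subset\MM{\alpha-\gamma}\times\MML\alpha,
$$
so $\fL^\gamma$ and $\fD^\gamma$ are constructible. The fibers of this closed subset over
$\MM{\alpha-\gamma}$ are the varieties $S(\EE_\bullet,\gamma)$, and
$\dim\MM{\alpha-\gamma}\le N-2|\gamma|$ by Theorem \ref{laumon}. The first bound of
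Proposition \ref{key} yields
\begin{equation}\label{stratum}
\dim\fL^\gamma\le N-|\gamma|.
\end{equation}
In particular $\fL^0=\MM\alpha$ is dense in $\MML\alpha$. Together with
Theorem \ref{laumon} and Lemma \ref{basic}~b), this shows that $\pi$ is a resolution
of singularities and that $\MMD\alpha$ has pure dimension $N$.

Let $m>0$ and suppose that $Z=\cY_m\cap\fD^\gamma$ is nonempty. Then $\gamma\ne0$, since
$\pi$ is an isomorphism over $\fD^0$. Take $\vphi\in Z$, with normalization $\EE_\bullet$
and defect $D$, and choose a point $x$ of one of the divisors $D_k$. By
Lemma \ref{basic}~a) we have $\pi^{-1}(\vphi)\subset S_x(\EE_\bullet,\gamma)$. So the second
bound of Proposition \ref{key} gives
$$
m\le|\gamma|-1.
$$
On the other hand $\pi^{-1}(Z)\subset\fL^\gamma$, so \eqref{stratum} gives
$$
\dim Z+m\le N-|\gamma|.
$$
Adding these, we get $\dim Z+2m\le N-1$. There are finitely many $\gamma$, hence
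$\codim\cY_m>2m$.
\end{proof}

\subsection{Complements}

As for any small resolution \cite[6.2]{GM}, one obtains the following.

\begin{cor}
The intersection cohomology complex of $\MMD\alpha$ is $R\pi_*\underline{\QQ}[N]$.
\end{cor}

Kuznetsov's cell decomposition also determines the stalks of this complex. That
further result is not needed for smallness and is not reproved here. His sharper
bound on the fibers \cite[Lemma 2.4.6]{Kuznetsov}, however, follows from the same count.

\begin{cor}
If the defect of $\vphi\in\fD^\gamma$ is supported at exactly $r$ points, then
$\dim\pi^{-1}(\vphi)\le|\gamma|-r$.
\end{cor}

\begin{proof}
In the proof of Proposition \ref{key} choose $\infty$ outside these points. Then
$\pi^{-1}(\vphi)$ is covered by the images of the pairs $(A,v)$ with $A\in W$, where
$W\subset\End M$ consists of the operators whose eigenvalues are exactly the coordinates
of the $r$ points. The set $W$ is closed and invariant under $\Aut M$. For $A\in W$ the
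spectral projectors $p_1,\dots,p_r$ of $A$ lie in $\End M$, and the $r$-dimensional affine
subspace $A+\sum\CC p_i$ meets $W$ in a finite set containing $A$. Hence
$\dim W\le\dim\End M-r$. It remains to use $W$ in place of $\End M\setminus\Aut M$ in the
last line of that proof.
\end{proof}

\begin{thebibliography}{BFGM}

\bibitem[BFGM]{BFGM} Braverman A., Finkelberg M., Gaitsgory D., Mirkovi\'c I.,
Intersection cohomology of Drinfeld's compactifications,
Selecta Math.\ (N.S.), {\bf 8}, 2002, pp.~381--418.

\bibitem[CB]{CB} Crawley-Boevey W.,
Geometry of representations of algebras, lecture notes, Oxford, 1993.

\bibitem[FK1]{FK1} Finkelberg M., Kuznetsov A.,
Global intersection cohomology of quasimaps' spaces,
Internat.\ Math.\ Res.\ Notices, 1997, no.~7, pp.~301--328; alg-geom/9702010.

\bibitem[FK2]{FK2} Finkelberg M., Kuznetsov A.,
Parabolic sheaves on surfaces and affine Lie algebra $\widehat{gl}_n$,
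J.\ Reine Angew.\ Math., {\bf 529}, 2000, pp.~155--203; math/9903181.

\bibitem[FR]{FR} Finkelberg M., Rybnikov L.,
Quantization of Drinfeld Zastava in type $A$,
J.\ Eur.\ Math.\ Soc., {\bf 16}, 2014, pp.~235--271; arXiv:1009.0676.

\bibitem[Gab]{Gabriel} Gabriel P.,
Unzerlegbare Darstellungen I,
Manuscripta Math., {\bf 6}, 1972, pp.~71--103.

\bibitem[GM]{GM} Goresky M., MacPherson R.,
Intersection homology II,
Invent.\ Math., {\bf 72}, 1983, pp.~77--129.

\bibitem[Kuz]{Kuznetsov} Kuznetsov A.,
Laumon's resolution of Drinfeld's compactification is small,
Math.\ Res.\ Lett., {\bf 4}, 1997, pp.~349--364; alg-geom/9610019.

\bibitem[Lau]{Laumon} Laumon G.,
Faisceaux automorphes li\'es aux s\'eries d'Eisenstein,
In: Automorphic Forms, Shimura Varieties, and $L$-functions,
Perspect.\ Math., vol.~10, Academic Press, 1990, pp.~227--281.

\bibitem[Nak]{Nakajima} Nakajima H.,
Handsaw quiver varieties and finite $W$-algebras,
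Mosc.\ Math.\ J., {\bf 12}, 2012, pp.~633--666; arXiv:1107.5073.

\bibitem[Str]{Stromme} Str\o mme S.~A.,
On parametrized rational curves in Grassmann varieties,
In: Space Curves, Lecture Notes in Math., vol.~1266, Springer, 1987, pp.~251--272.

\end{thebibliography}

\end{document}
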